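# No Computable Bound on the Width of Proofs in the Calculus of Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagrammatic axiomatisations of Tarski's calculus prove facts about binary relations by passing through relations of higher arity. We ask how high this arity must go. For inequations of the positive fragment, arity six and finitely many laws suffice. With hypotheses, or with complement, no computable bound exists, in any proof system built from permutation-invariant operations. In particular, no computable function bounds the number of variables needed to prove valid three-variable sentences of first-order logic.

## 1 Introduction

A notation rich enough to state a fact may be too poor to prove it. Tarski's calculus of relations [14] is a classical example. It speaks about binary relations without using variables, but its valid equations have no finite basis [12]. The same is true of its positive fragment [10].

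Diagrammatic languages get around this obstacle. Bonchi, Di Giorgio and Santamaria [4] axiomatise the positive fragment with *tape diagrams*. Bonchi, Di Giorgio, Haydon and Sobociński [3] axiomatise the whole calculus with *neo-Peircean* diagrams. In both languages an expression becomes a diagram with one input and one output, while a proof may use any number of parallel wires. The axioms are therefore schemes, with one instance for each type.

This raises the question of how much *width* a proof needs. One would hope for a constant, which would give a finite axiomatisation, or at least for a bound computable from the statement. Failing that, one could try to save wires by adding stronger gates, such as Kleene star, fixpoints or counting.

In this paper we answer the question. For positive inequations without hypotheses, a constant arity suffices (Theorem 3.6). Our main result, Theorem 6.1, says that once hypotheses or complement are allowed, *every bound on the width computes the halting problem*. With hypotheses, this already happens for statements using only composition, intersection and converse.

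The theorem does not depend on the choice of gates or axioms. It covers every effectively presented sound system that has finitely many operations and Horn rules at each width, provided that the operations are invariant under renaming the elements of the domain. The operations need not be first-order definable or computable.

There is a consequence for ordinary logic. Hirsch, Hodkinson and Maddux [8] showed that no constant bounds the number of variables needed to prove valid three-variable sentences. Corollary 6.2 shows that no computable function of their length does.

The key step is an analogue of Trakhtenbrot's theorem in which symmetry replaces finiteness. From a Turing machine we compute a statement about binary relations. If the machine halts, the statement is valid (Proposition 4.1). Otherwise it has a countermodel whose automorphism group has a computably bounded number of orbits on $n$-tuples, for all $n$ at once (Theorem 5.1). To a calculus of bounded width, such a countermodel looks like a finite algebra of known size.

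*Structure of the paper.* Section 2 recalls the calculus and presents the example behind the construction. Section 3 defines proof systems and width. Section 4 encodes machines, Section 5 builds the countermodels, and Section 6 derives the lower bound. Related work is discussed in Section 7. Appendices A and B contain the remaining proofs for Sections 3 and 5.

## 2 Leading example: towers in the calculus of relations

Expressions of the *positive calculus* are given by

$$E ::= R \mid 1 \mid E;E \mid \bot \mid E\cup E \mid \top \mid E\cap E \mid E^\dagger ,$$

where $R$ is a relation symbol. The *full calculus* also has the complement $\overline E$. An *interpretation* is a set together with a binary relation for each symbol. Here $1$ denotes the identity, $;$ composition from left to right, and $\dagger$ converse. We write $R(x,y)$ for $(x,y)\in R$, and $R(x)$ for $\{y\mid R(x,y)\}$. The inequation $E\le F$ abbreviates $E\cap F=E$.

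An *entailment* $e$ consists of finitely many hypotheses $E_i\le F_i$ and a conclusion $E\le F$, all written with relation symbols, $;$, $\cap$ and $\dagger$ only. An interpretation *refutes* $e$ if it satisfies the hypotheses but not the conclusion, and $e$ is *valid* if no interpretation refutes it. The interpretations refuting $e$ are exactly those refuting the following inequation of the full calculus:

$$\hat e:\qquad E\ \le\ F\ \cup\ \top;\Big(\bigcup_i E_i\cap\overline{F_i}\Big);\top .$$

Our leading example consists of five hypotheses:

$$S\le G,\qquad I^\dagger;S\le S,\qquad I^\dagger;G\le G, \tag{1}$$

$$S\le S^\dagger;S;S,\qquad G;S\le I;G. \tag{2}$$

Read $S(x,y)$ as "$x$ lies directly above $y$", $G(x,y)$ as "$x$ sees $y$", and $I(x,x')$ as "$x'$ improves on $x$". By (1), an improvement keeps all outgoing $S$- and $G$-edges. By (2), every source of an $S$-edge has an element directly above it, and an element can be improved so as to see one step further down.

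A *tower* is a sequence $z_1,\dots,z_m$ with $S(z_i,z_{i+1})$ for all $i<m$ and $G(z_i,z_j)$ for all $i<j$.

**Lemma 2.1.** *If (1) and (2) hold and $S(u,w)$, then for every $m\ge2$ there is a tower of length $m$ ending in $u,w$.*

*Proof.* The sequence $u,w$ is a tower. Given a tower $z_1,\dots,z_m$, the first law in (2) yields $z$ with $S(z,z_1)$, and so $G(z,z_1)$. Suppose that $S(z,z_1)$ and that $z$ sees $z_1,\dots,z_i$, where $i<m$. The second law yields $z'$ with $I(z,z')$ and $G(z',z_{i+1})$. By (1), $S(z',z_1)$ holds and $z'$ also sees $z_1,\dots,z_i$. Repeating this step gives a new top element. ∎

Towers will serve as the memory of a machine. Their useful feature is that *every* two elements are related by $G$. A path can be cut at one element and joined to another path, whereas the hypotheses do not force two towers joined in this way to form a tower.

## 3 Calculi and their width

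A *shape* is a finite list $p=(n_1,\dots,n_k)$ of natural numbers. For a set $X$, let $p(X)$ be the disjoint union $X^{n_1}+\dots+X^{n_k}$. A *relation of shape $p$* is a subset of $p(X)$. For instance, a tape diagram of type $A\oplus AA\to A$ denotes a relation of shape $(2,3)$.

**Definition 3.1.** A *logical operation* of type $p_1,\dots,p_r\to p$ assigns to every set $X$ a function $\mathcal P(p_1(X))\times\dots\times\mathcal P(p_r(X))\to\mathcal P(p(X))$. These functions must commute with the maps induced by bijections $X\to Y$.

**Definition 3.2.** A *finite calculus* consists of:

1. finitely many sorts, each with a shape, including a *binary sort* of shape $(2)$;
2. finitely many operation symbols, each denoting a logical operation, including $;$, $\cap$ and $\dagger$ on the binary sort;
3. finitely many *laws* $s_1=t_1\wedge\dots\wedge s_k=t_k\Rightarrow s=t$, with $k\ge0$, each true for all relations over all sets.

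The calculus *derives* an entailment if the conclusion follows from the hypotheses by equational logic and substitution instances of the laws. The relation symbols of the entailment are treated as constants.

**Definition 3.3.** A *proof system* is a sequence of finite calculi $\mathcal C_n$ whose sorts, shapes, operation symbols and laws are computable from $n$. The *width* of an entailment or inequation is the least $n$ such that $\mathcal C_n$ derives it. It is $\infty$ if there is no such $n$.

Only the syntax is required to be computable.

**Example 3.4 (Diagrams).** Let the size of a polynomial, in the sense of [4], be its number of tapes plus its number of wires. Restrict the term syntax of tape diagrams to types whose source and target have size at most $n$. The axioms of [4], including the structural ones, have finitely many instances at these types. An inequation $s\le t$ can be written $s+t=t$, and the encoding of [4] defines the operations on the binary sort. For all large enough $n$ this is a finite calculus, so we obtain a proof system. The same applies to neo-Peircean diagrams [3], and to either language extended with Kleene star and its induction rules.

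**Example 3.5 (Variables).** Fix a set of $n\ge3$ variables, with two distinguished ones $x,y$. The calculus $\mathsf{Coh}_n$ has the binary sort, with the positive operations, and one sort of shape $(n)$. The latter has operations $\top,\bot,\wedge,\vee$, and $\exists v$ for each variable $v$. For all variables $v,w$, an operation $r\mapsto r(v,w)$ turns a binary relation into an atomic formula. The laws are:

- those of bounded distributive lattices;
- $\exists v$ preserves finite joins, $\ \varphi\le\exists v\,\varphi$, and $\exists v\exists w\,\varphi=\exists w\exists v\,\varphi$;
- the Frobenius law $\exists v(\varphi\wedge\exists v\,\psi)=\exists v\,\varphi\wedge\exists v\,\psi$;
- $\exists u\,r(v,w)=r(v,w)$ for $u\notin\{v,w\}$;
- $1(v,v)=\top$ and $\exists v\,1(v,w)=\top$;
- the Leibniz law $r(v,w)\wedge1(v,v')\wedge1(w,w')\le r(v',w')$;
- the defining clause of each operation of the binary sort, such as $(r;s)(v,w)=\exists u\,(r(v,u)\wedge s(u,w))$ for $u\notin\{v,w\}$;
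- $r(x,y)=s(x,y)\Rightarrow r=s$.

The calculus $\mathsf{FO}_n$ adds complement on both sorts, with the Boolean laws and the corresponding defining clause. These are two-sorted variants of the familiar cylindric algebras.

Without hypotheses and complement, a single finite calculus suffices.

**Theorem 3.6.** *$\mathsf{Coh}_6$ derives every valid inequation of the positive calculus.*

The proof, in Appendix A, uses three variables to describe the left-hand side and three more to follow the right-hand side through it. There is no conflict with [10], since $\mathsf{Coh}_6$ has a second sort.

## 4 Machines as entailments

A *machine* $\mathcal M$ is a deterministic Turing machine with initial state $q_0$, halting state $h$ and blank letter $\square$. It has one instruction $t=(q,a,q',b,\varepsilon)$ for each state $q\ne h$ and letter $a$. This instruction writes $b$, enters $q'$ and moves by $\varepsilon=\pm1$. The machine starts at cell $1$ with all cells blank. We only consider machines that never move to the left of cell $1$. The halting problem reduces to the halting of such machines.

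The entailment $e_{\mathcal M}$ uses the symbols $S,G,I,P,V,Z,X_0$, a symbol $X_t$ for each instruction, $Q_q$ for each state, and $T_a,U_a$ for each letter. The intended readings are:

- $T_a(c,x)$: in configuration $c$, cell $x$ holds $a$;
- $Q_q(c,x)$: configuration $c$ has state $q$ and its head is at $x$;
- $P(c',c)$ and $X_t(c',x)$: configuration $c'$ results from $c$ by executing $t$ at $x$;
- $X_0(c,x)$: configuration $c$ is initial and its head is at $x$.

Write $S^{+1}=S$ and $S^{-1}=S^\dagger$. The hypotheses of $e_{\mathcal M}$ are (1), (2) and the following, for all instructions $t=(q,a,q',b,\varepsilon)$ and all letters $d$:

$$X_0\le Q_{q_0},\qquad X_0\le T_\square,\qquad X_0;G\le T_\square, \tag{3}$$

$$X_t\le T_b,\qquad X_t;S^{\varepsilon}\le Q_{q'}, \tag{4}$$

$$P;T_d\le U_d,\qquad X_t;G\le V,\qquad X_t;G^\dagger\le V,\qquad U_d\cap V\le T_d, \tag{5}$$

$$S\le X_0^\dagger;X_0;S,\qquad Q_q\cap T_a\le P^\dagger;X_t, \tag{6}$$

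$$(Q_h\cap T_d)^\dagger;(Q_h\cap T_d)\le Z,\qquad S^\dagger;Z;S\le Z. \tag{7}$$

The conclusion is $S\le Z;S$. Note that (5) makes a cell keep its letter only when it is $G$-related, in either direction, to the cell being rewritten.

**Proposition 4.1.** *If $\mathcal M$ halts, then $e_{\mathcal M}$ is valid.*

*Proof.* Assume the hypotheses and let $S(u,w)$. By Lemma 2.1, take a tower $z_1,\dots,z_m$ ending in $u,w$, so long that the computation stays within cells $1,\dots,m-1$. Say that $c$ *displays* the configuration with state $q$, head position $p$ and contents $a_1,\dots,a_m$ if $Q_q(c,z_p)$ and $T_{a_j}(c,z_j)$ for all $j$.

By (6) there is $c$ with $X_0(c,z_1)$. By (3) it displays the initial configuration.

Suppose that $c$ displays a configuration with head position $p$, to which $t$ applies. By (6) there is $c'$ with $P(c',c)$ and $X_t(c',z_p)$. Every $z_j$ with $j\ne p$ is $G$-related to $z_p$, so (5) passes its letter on to $c'$. With (4), it follows that $c'$ displays the next configuration.

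Hence some element displays the halting configuration. The first law in (7) gives $Z(z_p,z_p)$ for some $p\le m-1$. The second law carries this down the tower to $Z(u,u)$. Thus $(Z;S)(u,w)$. ∎

## 5 Symmetric countermodels

In this section, a *structure* interprets the symbols of $e_{\mathcal M}$ and one further binary symbol $\succeq$. Let $s$ be the total number of symbols. We write $(M,\bar a)\equiv_r(M',\bar a')$ if the two tuples satisfy the same first-order formulas of quantifier rank at most $r$. We use three textbook facts [9].

**(F1)** If $(M,\bar a)\equiv_{r+1}(M',\bar a')$, then for every $c\in M$ there is $c'\in M'$ with $(M,\bar ac)\equiv_r(M',\bar a'c')$. On $k$-tuples, $\equiv_r$ has at most $\tau(r,k)$ classes, where $\tau(0,k)=2^{(s+1)k^2}$ and $\tau(r+1,k)=2^{\tau(r,k+1)}$.

**(F2)** A nonempty class defined by universal sentences has a countable *existentially closed* member $M$. This means that an existential formula with parameters in $M$ holds in $M$ whenever it holds in some extension of $M$ within the class.

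**(F3)** If every existential formula true of $\bar a$ in $M$ is true of $\bar b$ in $M$, then some embedding of $M$ into an elementary extension of $M$ sends $\bar a$ to $\bar b$.

Put $N_{\mathcal M}(n)=\tau(n+2,n)$. This number is computable from $\mathcal M$ and $n$.

**Theorem 5.1.** *If $\mathcal M$ does not halt, then $e_{\mathcal M}$ is refuted by a countable structure $M$ whose automorphism group has at most $N_{\mathcal M}(n)$ orbits on $M^n$, for every $n$.*

For the rest of the section, $\mathcal M$ does not halt.

### 5.1 Markings and admissible structures

A *marking* $m$ of a structure consists of a subset $m_d$ for each letter $d$ and a subset $m_q$ for each state $q$. Every element $c$ has a marking $m(c)$, given by the sets $T_d(c)$ and $Q_q(c)$. Let $\Gamma(x)=G(x)\cup G^\dagger(x)$.

Suppose that $t=(q,a,q',b,\varepsilon)$ and $x\in m_q\cap m_a$. *Executing $t$ at $x$* turns $m$ into the marking $m'$ with

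$$m'_b=(m_b\cap\Gamma(x))\cup\{x\},\qquad m'_d=m_d\cap\Gamma(x)\ \ (d\ne b),\qquad m'_{q'}=S^\varepsilon(x),$$

and with the empty set for all other states.

A *halting run* from $m$ is a sequence $m=m^0,\dots,m^k$, with $k\ge0$, together with elements $x_0,\dots,x_k$. Each $m^{i+1}$ must come from $m^i$ by executing an instruction at $x_i$, and $x_k\in m^k_h\cap m^k_d$ must hold for some letter $d$. The set $K=\{x_0,\dots,x_k\}$ is the *support* of the run. A marking is *safe* if it has no halting run.

**Lemma 5.2.** *Let $K$ be the support of a halting run from $m$.*

1. *Every element of $K$ belongs to $m_d$ for some letter $d$.*
2. *Any two distinct elements of $K$ are related by $G$ or $G^\dagger$.*
3. *Let $g$ map $K$ into another structure, preserving $S$ and $G$. Let $m'$ be a marking there with $g(m_\ell\cap K)\subseteq m'_\ell$ for all letters and states $\ell$. Then $m'$ has a halting run.*

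*Proof.* Let $D_i$ be the union of the sets $m^i_d$ over all letters $d$. Then $x_i\in D_i$ and $D_{i+1}\subseteq D_i\cap(\{x_i\}\cup\Gamma(x_i))$. This gives the first two claims. For the third, execute the same instructions at $g(x_0),g(x_1),\dots$. The definition of a step is positive in $S$, $G$ and the marking, so the assumed inclusions persist after each step. The map $g$ need not be injective. ∎

When $\succeq$ is a preorder, we write $\sim$ for its symmetric part and $\succ$ for its strict part. One can think of the $\sim$-classes as levels.

**Definition 5.3.** A structure is *admissible* if:

- **(A1)** $\succeq$ and $I$ are preorders, $I\subseteq{\sim}$, $G\subseteq{\succ}$ and $Z=\emptyset$; moreover, if $S(x,y)$, then no $z$ satisfies $x\succ z\succ y$;
- **(A2)** the hypotheses (1), (3), (4) and (5) hold;
- **(A3)** $m(c)$ is safe for every element $c$.

By Lemma 5.2(3), a structure is admissible exactly when all its finite substructures are. So the class is defined by universal sentences. It contains the one-element structure in which only $\succeq$ and $I$ hold.

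The hypotheses (2) and (6) ask for witnesses, and these can always be added.

**Lemma 5.4.** *Let $M$ be admissible. Each of the following holds for some $z$ in some admissible extension of $M$:*

1. *$S(z,x)$, for any given $x$;*
2. *$I(x,z)$ and $G(z,y)$, for any given $(x,y)\in G;S$;*
3. *$X_0(z,x)$, for any given $x$;*
4. *$P(z,c)$ and $X_t(z,x)$, for any given $t=(q,a,q',b,\varepsilon)$ and $(c,x)\in Q_q\cap T_a$.*

The proof is in Appendix B. Item 3 is the only place where we use that $\mathcal M$ does not halt.

### 5.2 Gluing admissible structures

Let $M_1,M_2$ be admissible structures whose intersection is the set $A$ of entries of an $n$-tuple $\bar a$. Suppose that

$$(M_1,\bar a)\equiv_{n+2}(M_2,\bar a).$$

Below, $\{i,j\}=\{1,2\}$. A pair $(x,y)$ is *crossing* if $x\in M_i\setminus A$ and $y\in M_j\setminus A$. A *twin* of $y\in M_j\setminus A$ is an element $y'\in M_i$ with $(M_j,\bar ay)\equiv_0(M_i,\bar ay')$. Twins exist by (F1). We call the symbols $T_d,U_d,V,Q_q$ *labels*.

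Define a structure $N$ on $M_1\cup M_2$ that extends both $M_1$ and $M_2$. On a crossing pair $(x,y)$, its relations are as follows.

| Symbol $R$ | $R(x,y)$ holds in $N$ when |
|---|---|
| $\succeq$, $I$ | $R(x,b)$ and $R(b,y)$ for some $b\in A$ |
| $S$, $G$ | $I(b,x)$ and $R(b,y)$ for some $b\in A$ |
| a label | $R(x,y')$ for every twin $y'$ of $y$ |
| $P$, $X_0$, $X_t$, $Z$ | never |

**Lemma 5.5.** *The structure $N$ satisfies (A1) and (A2). Moreover, let $x\in M_i$, let $y\in M_j\setminus A$, and let $y'$ be a twin of $y$. Replacing $y$ by $y'$ preserves every $\succ$-, $S$- or $G$-edge between $x$ and $y$, in either direction. It also preserves every label fact $R(x,y)$.*

The verification is in Appendix B. The main point is that safety survives too.

**Proposition 5.6.** *$N$ is admissible.*

*Proof.* Suppose that $m(c)$ has a halting run in $N$, with support $K$. We show that $K$ lies almost entirely in one of the two structures, and then move the whole run into that structure.

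By Lemma 5.2(2) and $G\subseteq{\succ}$, distinct elements of $K$ lie on distinct levels. So at most $n$ elements of $K$ share a level with an element of $A$. If both $K\setminus M_1$ and $K\setminus M_2$ had more than $n$ elements, we could choose one element from each that shares no level with $A$. These two form a crossing pair and are $G$-related, say $G(x,y)$. By the table, $I(b,x)$ holds for some $b\in A$. Then $b\sim x$, a contradiction.

By symmetry, assume $|K\setminus M_1|\le n$. Let $\bar y$ list $(K\cup\{c\})\setminus M_1$. It has at most $n+1$ entries, so (F1) gives a tuple $\bar y'$ in $M_1$ with

$$(M_2,\bar a\bar y)\equiv_1(M_1,\bar a\bar y'). \tag{8}$$

Let $g$ be the identity on $M_1$ and send $\bar y$ to $\bar y'$. We claim that $g$ preserves $S$, $G$ and all labels.

This is clear for pairs within $M_1$. For pairs of entries of $\bar a\bar y$, it follows from (8). It remains to consider $x\in M_1\setminus A$ and an entry $y$ of $\bar y$. Since $g(y)$ is a twin of $y$, Lemma 5.5 covers every case except a label fact $R(y,x)$.

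For that case, let $\theta(\bar a,v)$ be the quantifier-free formula describing the atomic type of $\bar ax$. By the table, $R(y,x)$ means that

$$M_2\models\forall v\,\big(\theta(\bar a,v)\to R(y,v)\big).$$

This formula has rank $1$, so by (8) it holds of $g(y)$ in $M_1$. Taking $v=x$ gives $R(g(y),x)$, which proves the claim.

By Lemma 5.2(3), $m(g(c))$ has a halting run in $M_1$. This contradicts (A3) for $M_1$. ∎

### 5.3 Counting orbits

*Proof of Theorem 5.1.* By (F2), let $M$ be a countable existentially closed admissible structure. It satisfies (1), (3), (4) and (5) by (A2). By Lemma 5.4 and existential closure, it satisfies (2) and (6), and $S\ne\emptyset$. Safety excludes halting runs with $k=0$, so $Q_h\cap T_d=\emptyset$ for all $d$. Since $Z=\emptyset$, the hypotheses (7) hold and the conclusion fails. Thus $M$ refutes $e_{\mathcal M}$.

Let $\mathrm{ex}(\bar a)$ be the set of existential formulas true of $\bar a$ in $M$. We establish three claims.

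*(i) If $\bar a,\bar b$ are $n$-tuples and $(M,\bar a)\equiv_{n+2}(M,\bar b)$, then $\mathrm{ex}(\bar a)=\mathrm{ex}(\bar b)$.* Take a copy of $M$ that meets $M$ exactly in $\bar a$, and in which $\bar a$ plays the role of $\bar b$. Gluing gives an admissible $N\supseteq M$, by Proposition 5.6. Every formula of $\mathrm{ex}(\bar b)$ holds of $\bar a$ in the copy, hence in $N$, hence in $M$. The other inclusion is symmetric. In particular, $\mathrm{ex}$ takes at most $N_{\mathcal M}(n)$ values on $n$-tuples.

*(ii) If $\mathrm{ex}(\bar a)\subseteq\mathrm{ex}(\bar b)$, then equality holds.* By (F3), there is an embedding $g$ of $M$ into an elementary extension $M^*$ with $g(\bar a)=\bar b$. The structure $M^*$ is admissible, and $g(M)$ is existentially closed. So each formula of $\mathrm{ex}(\bar b)$ holds of $\bar b$ in $g(M)$, and therefore of $\bar a$ in $M$.

*(iii) If $\mathrm{ex}(\bar a)=\mathrm{ex}(\bar b)$, then for every $c$ there is $d$ with $\mathrm{ex}(\bar ac)=\mathrm{ex}(\bar bd)$.* By (i), $\mathrm{ex}$ takes finitely many values on tuples of the length of $\bar ac$. For each value that does not contain $\mathrm{ex}(\bar ac)$, choose a formula of $\mathrm{ex}(\bar ac)$ outside it. Let $\varphi$ be the conjunction of the chosen formulas. Then $\exists v\,\varphi(\bar a,v)$ holds, so $\varphi(\bar b,d)$ holds for some $d$. By the choice of $\varphi$, we have $\mathrm{ex}(\bar ac)\subseteq\mathrm{ex}(\bar bd)$. Now apply (ii).

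Since $M$ is countable, (iii) and the back-and-forth construction show that tuples with the same value of $\mathrm{ex}$ lie in the same orbit. The bound follows from (i). ∎

## 6 Back to width

We can now prove the main result.

**Theorem 6.1.** *Fix any proof system, and let $f\colon\mathbb N\to\mathbb N$. Suppose that every valid entailment of length $\ell$ has width at most $f(\ell)$. Then the halting problem is decidable relative to $f$. In particular, $f$ is not computable.*

*If the calculi contain all the operations of the full calculus, the same holds with valid inequations of the full calculus in place of valid entailments.*

*Proof.* Given $\mathcal M$, compute $e_{\mathcal M}$ and its length $\ell$. A *certificate for $n$* is an abstract algebra for the signature of $\mathcal C_n$, together with values for the symbols of $e_{\mathcal M}$, such that:

1. each sort of shape $(n_1,\dots,n_k)$ has a nonempty carrier with at most $2^{N_{\mathcal M}(n_1)+\dots+N_{\mathcal M}(n_k)}$ elements;
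2. the laws of $\mathcal C_n$ hold;
3. the hypotheses of $e_{\mathcal M}$ hold and its conclusion fails.

The existence of a certificate for $n$ is decidable by exhaustive search. This search uses only the syntax of $\mathcal C_n$. We claim that $\mathcal M$ does not halt if and only if there is a certificate for every $n\le f(\ell)$.

Suppose that $\mathcal M$ halts. By Proposition 4.1, $e_{\mathcal M}$ is valid, so some $\mathcal C_n$ with $n\le f(\ell)$ derives it. A derivation is sound in every algebra satisfying the laws. So there is no certificate for this $n$.

Suppose that $\mathcal M$ does not halt. Take $M$ from Theorem 5.1, and fix any $n$. At each sort of $\mathcal C_n$, keep only the relations over $M$ that are invariant under all automorphisms. These relations are closed under every logical operation $o$, because for each automorphism $\pi$,

$$\pi\big(o(r_1,\dots,r_k)\big)=o(\pi r_1,\dots,\pi r_k)=o(r_1,\dots,r_k).$$

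They therefore form a subalgebra of the algebra of all relations over $M$. Condition 2 holds because the laws are universal statements. Condition 1 holds because an invariant relation is a union of orbits. Finally, the subalgebra contains the relations of $M$, which refute $e_{\mathcal M}$, so condition 3 holds. This proves the claim and the first statement.

For the second statement, use $\hat e_{\mathcal M}$ in place of $e_{\mathcal M}$ throughout. ∎

By Example 3.4, the theorem applies to tape diagrams with hypotheses and to neo-Peircean diagrams without them. Example 3.5 gives the consequence for first-order logic, whose standard Hilbert system is recalled in Appendix A.

**Corollary 6.2.** *There is no computable $f$ such that every valid three-variable sentence of length $\ell$, with binary relation symbols, has a Hilbert-style proof using at most $f(\ell)$ variables.*

*Proof.* Unfolding the operations turns an entailment $e$ into a three-variable sentence $\varphi_e$, which is valid exactly when $e$ is. By Lemma A.1, a proof of $\varphi_e$ with at most $n$ variables, where $n\ge3$, gives a derivation of $e$ in $\mathsf{FO}_n$. A computable $f$ would thus give a computable bound on width for the system $(\mathsf{FO}_n)_{n\ge3}$, against Theorem 6.1. ∎

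Constant sequences give a counterpart to Theorem 3.6.

**Corollary 6.3.** *No finite calculus, whatever its arities and logical operations, derives all valid entailments. None derives all valid inequations of the full calculus.* ∎

**Remark 6.4.** Invariance is essential to the argument. Relation algebras with pairing relations are finitely axiomatised and are all representable [15], but choosing a pairing on an infinite set is not a logical operation. Rules that introduce fresh relation symbols, and operations on relations of infinite arity, also fall outside Definition 3.2.

## 7 Conclusion

*Related work.* The closest results concern the number of variables in proofs. Following work of Maddux [11], Hirsch, Hodkinson and Maddux [8] found, for each $n\ge4$, a valid three-variable sentence that is provable with $n$ variables but not with $n-1$. Their theorem separates the individual levels of the hierarchy, which ours does not. It does not exclude a computable bound, and it concerns first-order connectives only.

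Jónsson, Henkin and Monk, and Tarski and Givant asked, in various forms, whether adding operations can restore finite axiomatisability; see the survey [13]. Biró [1] gave a negative answer for first-order definable operations. For binary relations, this is the one-sorted, constant-width case of the question studied here.

Hirsch and Hodkinson [7] proved that representability of finite relation algebras is undecidable, which rules out finite axiomatisations. Our use of undecidability follows theirs. To handle further operations and higher arities, we need countermodels with few orbits, and Theorem 5.1 supplies them.

Existentially closed structures were used to obtain $\omega$-categorical models by Cherlin, Shelah and Shi [6]. Bodirsky, Knäuer and Rudolph [2] obtain such models from the finiteness of the number of bounded-rank types. Section 5.3 follows these ideas. The ingredient specific to this paper is the computation on towers, which lets the gluing argument work for an arbitrary Turing machine. Theorem 3.6 uses the canonical model of Chandra and Merlin [5], which also underlies the completeness proof in [4].

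*Conclusion and future work.* Unbounded arity plays two different roles in diagrammatic axiomatisations. For positive inequations it can be avoided, since a finite calculus of arity six is complete. With hypotheses or complement it is necessary, and no choice of logical gates makes the required width computably bounded.

We have not determined the least arity for which Theorem 3.6 holds. In particular, we do not know whether finitely many logical operations on binary relations alone could suffice there. It would also be useful to identify classes of hypotheses, such as those arising in program logics, for which a constant width remains enough.

## A Appendix to Section 3

We regard formulas as terms of the sort of shape $(n)$, writing $1(v,w)$ for equality. By induction on $\varphi$, the laws give $\exists v\,\varphi=\varphi$ whenever $v$ is not free in $\varphi$. The Frobenius law then lets us move such a conjunct across $\exists v$.

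*Proof of Theorem 3.6.* Call the variables $x,y,u,z_1,z_2,z_3$, and call the last three *markers*. Let $E\le E'$ be valid. Unfold $E(x,y)$ using only $x,y,u$, and distribute over joins. The result is a finite join of formulas $\varphi$ built from atoms, $\top$, $\wedge$ and $\exists$. It suffices to derive $\varphi\le E'(x,y)$ for each of them.

The *places* of $\varphi$ are the free variables $x,y$ and the occurrences of quantifiers. Every occurrence of a variable refers to a place. The *canonical interpretation* consists of the places, modulo the equivalence generated by the equality atoms, with the relations given by the other atoms. It satisfies $\varphi$ at $([x],[y])$. By validity, it satisfies $E'$ there too.

Let $\alpha$ assign places to some of the markers. Form $\varphi_\alpha$ by inserting a conjunct $1(z,v)$ for each marker $z$ in the domain of $\alpha$. If $\alpha(z)$ is the free variable $v$, insert it at the top. If $\alpha(z)$ is a quantifier $\exists v$, insert it directly under that quantifier. The following facts are derivable.

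(a) If $\alpha'$ extends $\alpha$ by one marker $z$, then $\exists z\,\varphi_{\alpha'}=\varphi_\alpha$. Indeed, $z$ occurs only once, so $\exists z$ can be pushed inwards until it meets $1(z,v)$, where it yields $\top$. It follows that $\varphi_{\alpha'}\le\varphi_\alpha$.

(b) If $\alpha(z)=\alpha(z')$, then $\varphi_\alpha\le1(z,z')$. If $\varphi$ has an atom $r(v,v')$ whose arguments refer to $\alpha(z)$ and $\alpha(z')$, then $\varphi_\alpha\le r(z,z')$. For the second claim, copy the two inserted equalities down to the atom. No quantifier on the way binds their variables. Apply the Leibniz law and pull $r(z,z')$ to the top, which is possible because markers are never bound. The first claim is proved in the same way.

Write $p\vdash_F q$ if $\varphi_{z\mapsto p,\,z'\mapsto q}\le F(z,z')$ is derivable for all distinct markers $z,z'$. If $p\vdash_{F_1}p'$ and $p'\vdash_{F_2}q$, then $p\vdash_{F_1;F_2}q$. To see this, let $z''$ be the third marker and use (a):

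$$\varphi_{z\mapsto p,\,z'\mapsto q}=\exists z''\,\varphi_{z\mapsto p,\,z'\mapsto q,\,z''\mapsto p'}\le\exists z''\big(F_1(z,z'')\wedge F_2(z'',z')\big)=(F_1;F_2)(z,z').$$

We now show by induction on $F$ that $p\vdash_Fq$ whenever $F$ holds at $([p],[q])$ in the canonical interpretation. Composition has just been treated. For $F=1$, chain instances of (b) using $1^\dagger\le1$ and $1;1\le1$. For a symbol $R$, use (b), the case of $1$, and $1;R;1\le R$. These three inequations follow from the laws for equality. The cases $\top,\bot,\cap,\cup,\dagger$ are immediate.

In particular $x\vdash_{E'}y$, that is, $1(z,x)\wedge1(z',y)\wedge\varphi\le E'(z,z')$. By the Leibniz law, the left-hand side is below $E'(x,y)$. Applying $\exists z\exists z'$ gives $\varphi\le E'(x,y)$. ∎

The Hilbert system of Corollary 6.2 has modus ponens and generalisation as rules. Its axioms are the propositional tautologies, reflexivity of equality, the Leibniz law for atomic formulas, and:

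- $\forall v(\varphi\to\psi)\to(\forall v\,\varphi\to\forall v\,\psi)$;
- $\varphi\to\forall v\,\varphi$, when $v$ is not free in $\varphi$;
- $\forall v\,\varphi\to\varphi[w/v]$, when $w$ is free for $v$ in $\varphi$.

**Lemma A.1.** *Let $n\ge3$. If $\varphi_e$ has a proof with at most $n$ variables, then $\mathsf{FO}_n$ derives $e$.*

*Proof.* Rename the variables of the proof to those of $\mathsf{FO}_n$. Replace by $\top$ any atom whose relation symbol does not occur in $e$. We show that $\mathsf{FO}_n$ derives $\psi=\top$ for each line $\psi$ of the proof.

The two rules, and all axioms but the last, follow directly from the laws and the remark opening this appendix. For the last axiom, assume $v\ne w$. By induction on $\varphi$ we derive

$$1(v,w)\wedge\varphi=1(v,w)\wedge\varphi[w/v].$$

Atoms use the Leibniz law, and the Boolean cases are immediate. For $\exists u\,\psi$, either $v$ is not free and nothing changes, or $u\notin\{v,w\}$ and the Frobenius law applies. Hence

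$$\forall v\,\varphi=\exists v\,(1(v,w)\wedge\forall v\,\varphi)\le\exists v\,\varphi[w/v]=\varphi[w/v].$$

So $\varphi_e=\top$ is derivable. The sentence $\varphi_e$ is an implication from the unfolded hypotheses of $e$ to its unfolded conclusion. Under the hypotheses, the defining clauses make its antecedent equal to $\top$. We obtain $E(x,y)\le F(x,y)$ for the conclusion $E\le F$, and the last law of Example 3.5 gives $E\le F$. ∎

## B Appendix to Section 5

*Proof of Lemma 5.4.* In each case we add one element $z$, with $z\succeq z$ and $I(z,z)$. Facts involving $z$ that are not listed are false. No fact $T_d(c,z)$ is ever added. So, by Lemma 5.2(1), a halting run from the marking of an old element would have its support in $M$. By Lemma 5.2(3), the old markings therefore stay safe.

*Item 1.* Put $S(z,x)$ and $G(z,x)$, and put $z\succeq y$ whenever $x\succeq y$. Nothing lies strictly between $z$ and $x$, and nothing lies above $z$. So (A1) holds, and (1) is clear.

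*Item 2.* Put $z$ on the level of $x$, and put $I(w,z)$ whenever $I(w,x)$. Let $S(z)=S(x)$ and $G(z)=G(x)\cup\{y\}$. Since $(x,y)\in G;S$, we have $x\succ y$, and so $z\succ y$. The other requirements of (A1) and (1) are inherited from $x$.

In these first two cases, also put $V(c,z)$ and $Q_q(c,z)$ for every old element $c$ and every state $q$. Then (4) and (5) still hold. So does (3), because no $G$-edge enters $z$. The marking of $z$ is empty, hence safe.

*Item 3.* Put $X_0(z,x)$, $Q_{q_0}(z)=\{x\}$ and $T_\square(z)=\{x\}\cup G(x)$. Then (A1) and (A2) hold. Suppose that $m(z)$ has a halting run $m^0,\dots,m^k$, with elements $x=x_0,\dots,x_k$ and support $K$.

By Lemma 5.2(2), $\succ$ orders $K$ linearly. Number $K$ downwards by consecutive integers, giving $x$ the number $1$. By (A1), an $S$-edge within $K$ leads from some number $j$ to $j+1$. We claim that, for each $i\le k$:

- only the state of the $i$-th configuration of $\mathcal M$ can have a nonempty set in $m^i$;
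- the number of $x_i$ is the head position of that configuration;
- if the element of $K$ numbered $j$ lies in $m^i_d$, then cell $j$ of that configuration holds $d$.

This is true for $i=0$. If it is true for $i<k$, then the instruction executed at $x_i$ is the one that $\mathcal M$ executes. Since $G$ is irreflexive, $x_i\notin\Gamma(x_i)$. So after the step, $x_i$ carries only the newly written letter, and no other element gains a letter. Also $x_{i+1}\in S^\varepsilon(x_i)$, so the number changes by $\varepsilon$. This proves the claim. For $i=k$ it says that $\mathcal M$ halts, a contradiction.

*Item 4.* Put $P(z,c)$, $X_t(z,x)$, $V(z)=\Gamma(x)$, and $U_d(z)=T_d(c)$ for all $d$. Let $m(z)$ be the result of executing $t$ at $x$ in $m(c)$. Then (A1) and (A2) hold by construction. A halting run from $m(z)$ would give one from $m(c)$, so $m(z)$ is safe. ∎

*Proof of Lemma 5.5.* We check the requirements in turn.

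*Preorders.* Let $R$ be $\succeq$ or $I$. A chain of $R$-edges in $N$ can be refined into edges that each lie in $M_1$ or in $M_2$. Such a chain changes sides only at elements of $A$, and the two preorders agree on $A$. It therefore collapses to one edge within a side, or to two edges meeting in $A$. So $R$ is a preorder. The inclusion $I\subseteq{\sim}$ follows from the two sides.

*Twins.* For $x\in A$, the claim follows from the definition of a twin. Let $x\notin A$. Label facts $R(x,y)$ are preserved by definition.

If $S(x,y)$, take $b\in A$ with $I(b,x)$ and $S(b,y)$. Then $S(b,y')$, and (1) in $M_i$ gives $S(x,y')$. If $S(y,x)$, take $b\in A$ with $I(b,y)$ and $S(b,x)$. Then $I(b,y')$, and (1) gives $S(y',x)$. The argument for $G$ is identical.

If $x\succ y$, then $x\succeq b\succeq y$ for some $b\in A$, with at least one step strict. The same is true with $y'$ in place of $y$, so $x\succ y'$. The case $y\succ x$ is symmetric.

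*Condition (A1) and hypotheses (1).* The table gives $Z=\emptyset$ and $S\subseteq G$. Let $R$ be $S$ or $G$, and suppose that $R(x,y)$ holds in $N$. Then there is $x_0$ with $I(x_0,x)$ such that $R(x_0,y)$ holds within one side $M_j$. Indeed, take $x_0=x$ if the pair is not crossing, and use the table otherwise. Hence $x\sim x_0\succ y$.

Suppose that $R=S$ and $x\succ z\succ y$. Then $x_0\succ z\succ y$. Replacing $z$ by a twin if $z\notin M_j$, we contradict (A1) for $M_j$.

Now suppose that $I(x,x')$, so that $I(x_0,x')$. We must show $R(x',y)$. If $x'\in M_j$, use (1) in $M_j$. Otherwise there is $b\in A$ with $I(x_0,b)$ and $I(b,x')$, and (1) in $M_j$ gives $R(b,y)$. Then $R(x',y)$ follows from the table if $y\notin A$, and from (1) in $M_i$ if $y\in A$.

*Hypotheses (3), (4) and (5).* Each instance concludes a label fact $R(c,y)$. It involves at most one further element, which is joined to $c$ by $P$, $X_0$ or $X_t$. Such edges never cross, so $c$ and the further element lie in a common side $M_i$.

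If $y\in M_i$, the instance holds because $M_i$ is admissible. Otherwise, no premise is an $X_0$- or $X_t$-edge from $c$ to $y$ unless $c\in A$, and in that case the instance involves only $c$ and $y$ and holds in $M_j$. In the remaining cases, the premises involving $y$ are preserved when $y$ is replaced by any twin $y'$. So $R(c,y')$ holds in $M_i$ for every twin $y'$. This gives $R(c,y)$, by the table if $c\notin A$, and by the definition of a twin if $c\in A$. ∎
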